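\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Kern}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
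\newcommand{\ddd}{\mathcal{D}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\title{Products of tensor categories and sheaves in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every imperfect field, we construct a tensor category whose Deligne product with itself is not rigid, and which has no tensor functor to a tensor category over the algebraic closure. The same construction gives a tensor category over $\mathbb{C}$ containing a simple algebra that is not exact.
\end{abstract}

\section{Introduction}

Given affine group schemes $G$ and $H$ over a field $k$ and a field extension $L/k$, one can form the product $G \times H$ and the base change $G_L$. Both operations can be carried out directly on categories of representations. In that form they make sense for arbitrary tensor categories $\ccc$, $\ddd$ over $k$, symmetric or not: the first becomes Deligne's product $\ccc \boxtimes \ddd$, the second the extension of scalars $\ccc_L$. These are always abelian monoidal categories. The difficulty is rigidity. Their objects are cokernels of morphisms between objects that have duals, and there is no formal reason for such a cokernel to have a dual itself.

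\medskip

Deligne proved that $\ccc \boxtimes \ddd$ is again a tensor category when $k$ is perfect \cite[5.17]{deligne}; his categories are symmetric, but the argument does not need this. It leaves the question whether perfectness is necessary. The closest work known to us is that of Coulembier, Etingof, Ostrik and Pauwels \cite{ceop}. They interpret both operations as abelian envelopes, and enlarge the class of tensor categories all of whose products and extensions of scalars are tensor categories. As far as we know, the general case has remained open, and no example of a failure over any field has been given.

In this paper we answer the question: perfectness is necessary. Over \emph{every} imperfect field $k$ there is a tensor category $\ccc$ such that neither $\ccc \boxtimes \ccc$ nor $\ccc_{\bar{k}}$ is rigid (Theorem \ref{main}). The failure cannot be repaired by defining the operations differently. No tensor category at all contains two commuting copies of $\ccc$, and no tensor category over $\bar{k}$ receives a tensor functor from $\ccc$.

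The phenomenon has a counterpart over algebraically closed fields. Etingof and Ostrik conjectured that a simple algebra in a \emph{finite} tensor category is exact \cite{eofrob}, and this was proved by Coulembier, Stroi\'nski and Tubbenhauer \cite{cst}. We show that the statement is false for general tensor categories, already over $\mathbb{C}$ (Theorem \ref{simple}).

\medskip

Our setting is related to the approach of Kaledin and Lowen to Hochschild cohomology \cite{kl}. They regard an abelian or exact category as a site in which covers are single epimorphisms. They replace endofunctors by bimodules that are sheaves in both variables, and read off cohomology from the identity bimodule. We use the additive part of this picture to describe the two operations: the categories $\ccc \boxtimes \ddd$ and $\ccc_L$ consist of sheaves in two variables. Passing to sheaves allows one to split nilpotent endomorphisms into Jordan blocks. This produces an obstruction to rigidity. To make the obstruction non-zero, we take for $\ccc$ a category of bimodules, and arrange that the endomorphisms of the identity bimodule are exactly $k$, although all the coefficients lie in an inseparable extension of $k$. The bimodules carry connections on a graph, a linear version of the connections introduced by Ocneanu for subfactors \cite{ocneanu}.

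\medskip

The paper is organized as follows. In Section \ref{secsheaves} we recall the sheaf categories and construct the obstruction; we also show that it is the only one for an inseparable extension of degree $p$. In Section \ref{secconn} we associate a tensor category to a graph, and construct one particular connection between an infinite graph and the same graph with its first vertex removed. The two theorems are deduced from this connection in Section \ref{secmain}. The last section explains informally why the example looks as it does.

\section{Sheaves on tensor categories}\label{secsheaves}

In this section we express the two operations in terms of sheaves, and we attach an obstruction to both of them to every purely inseparable extension of degree $p$. The obstruction is an object of the tensor category itself, but we compute with it in the category of sheaves.

\subsection{Tensor categories}
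An abelian $k$-linear category is \emph{locally finite} if it is essentially small, its objects have finite length, and its spaces of morphisms have finite dimension. A \emph{tensor category} over $k$ is a locally finite abelian rigid monoidal category with $k$-bilinear tensor product and $\End(\one) = k$. This is the definition of \cite{egno}, except that $k$ is arbitrary. If $L/k$ is a field extension, a \emph{tensor functor} from a tensor category over $k$ to one over $L$ is an exact $k$-linear monoidal functor.

In a tensor category the tensor product is exact in each variable and $\one$ is simple (see \cite[\S\S 4.2, 4.3]{egno} and \cite[Proposition 1.17]{dm}). Hence $\coev: \one \lra Y \otimes Y^*$ is a monomorphism for $Y \neq 0$. It follows that tensoring with a non-zero object is faithful, and that every tensor functor is faithful.

\begin{lemma}\label{scalar}
Let $Y$, $Y'$ be non-zero objects of a tensor category over $k$. If $f \in \End(Y)$ and $f' \in \End(Y')$ satisfy $f \otimes 1 = 1 \otimes f'$, then $f$ and $f'$ are multiplication by the same element of $k$.
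\end{lemma}

\begin{proof}
Let $c: \one \lra Y' \otimes Y'^*$ be the coevaluation, let $q$ be its cokernel, and put $g = (f' \otimes 1)c$. Then $1_Y \otimes g = f \otimes c$, so $1_Y \otimes qg = 0$ and $qg = 0$. Since $c$ is a monomorphism, $g = \lambda c$ for some $\lambda \in \End(\one) = k$. Thus $f' = \lambda$, and $f \otimes 1 = \lambda$ gives $f = \lambda$.
\end{proof}

\subsection{Sheaves in one and two variables}\label{parsheaves}
Let $\aaa$ be a small abelian $k$-linear category. The additive sheaves for its single epimorphism topology are the left exact functors on $\aaa\op$. They form a Grothendieck category $\Lex(\aaa)$, which is the ind-completion of $\aaa$, and $\aaa \lra \Lex(\aaa)$ is exact and fully faithful \cite[\S 2.5]{kl}. Given a second such category $\bbb$, let $\Lex(\aaa, \bbb)$ be the category of $k$-bilinear functors $\aaa\op \times \bbb\op \lra \Mod(k)$ that are sheaves in each variable. It is a localization of a category of bimodules \cite[\S 2.6]{kl}, and it is the tensor product of the Grothendieck categories $\Lex(\aaa)$ and $\Lex(\bbb)$ \cite{lrs}.

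If $\aaa$ and $\bbb$ are locally finite, the finitely presented objects of $\Lex(\aaa, \bbb)$ form a locally finite abelian category. This is Deligne's product $\aaa \boxtimes \bbb$, and $\boxtimes: \aaa \times \bbb \lra \aaa \boxtimes \bbb$ is exact in each variable (see \cite[5.13]{deligne} and \cite{lf}). Taking for $\bbb$ the finite dimensional vector spaces over an extension $L$ of $k$, we obtain instead the sheaves on $\aaa$ with an action of $L$. The finitely presented ones form the locally finite $L$-linear category $\aaa_L$, and $Y \longmapsto Y \otimes_k L$ is exact.

For tensor categories $\ccc$ and $\ddd$, the categories $\ccc \boxtimes \ddd$ and $\ccc_L$ have right exact tensor products for which
\begin{equation}\label{canon}
\ccc \times \ddd \lra \ccc \boxtimes \ddd, \qquad \ccc \lra \ccc_L
\end{equation}
are monoidal. They satisfy all the axioms of a tensor category, over $k$ and $L$ respectively, with the possible exception of rigidity.

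\subsection{Nilpotent endomorphisms}
Let $\ttt$ be a tensor category. Its tensor product extends to $\Lex(\ttt)$ and remains exact. Choose an injective sheaf $I$ containing $\one$. Then $I \otimes -$ is exact and faithful on $\ttt$. For $Y \in \ttt$ the functor $- \otimes Y$ has an exact left adjoint, so that $I \otimes Y$ is injective. Consequently $I \otimes -$ splits every short exact sequence of $\ttt$. Splitting by tensor products is a familiar device in the theory of abelian envelopes, see \cite{beo}.

\begin{lemma}\label{jordan}
For a nilpotent endomorphism $n$ of $Y \in \ttt$, there is an endomorphism $h$ of $I \otimes Y$ with $hn - nh = n$.
\end{lemma}

\begin{proof}
Put $Y_l = \Kern(n^l)$, and choose a complement $U_l$ of $I \otimes (Y_{l-1} + nY_{l+1})$ in $I \otimes Y_l$. The maps $Y_{l+1}/Y_l \lra Y_l/Y_{l-1}$ induced by $n$ are monomorphisms. By descending induction, $I \otimes (Y_j/Y_{j-1})$ is the direct sum of the images of the $n^{l-j}U_l$ for $l \geq j$. Hence $I \otimes Y = \bigoplus_{0 \leq r < l} n^r U_l$. Let $h$ act on $n^rU_l$ as multiplication by $r$.
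\end{proof}

For an endomorphism $d$ of an object $Y$, put
$$B(Y, d) = \Img\big(\Kern(d) \lra \Coker(d)\big).$$
This construction commutes with direct sums and with exact functors. For a nilpotent operator on a vector space it counts the Jordan blocks of size one; functors of this kind are used in \cite{eofrob}.

\begin{proposition}\label{nilp}
Consider $Y, Y' \in \ttt$, a nilpotent endomorphism $n$ of $Y$ and an endomorphism $n'$ of $Y'$. Put $d = n \otimes 1 - 1 \otimes n'$. Then $n \otimes 1$ maps $\Kern(d)$ into $\Img(d)$.
\end{proposition}

\begin{proof}
Take $h$ as in Lemma \ref{jordan}. On $I \otimes Y \otimes Y'$ we have $n \otimes 1 = (h \otimes 1)d - d(h \otimes 1)$. So the map $\Kern(d) \lra \Coker(d)$ induced by $n \otimes 1$ vanishes after applying the faithful functor $I \otimes -$.
\end{proof}

\subsection{The obstruction}\label{parobs}
Let $k$ have characteristic $p$, let $a \in k$ not be a $p$-th power, and put $K = k[t]/(t^p - a)$. For a tensor category $\ccc$ over $k$, an object of $\ccc_K$ is an object $X \in \ccc$ with an endomorphism $t$ such that $t^p = a$. Given two such objects $(X,t)$ and $(X',t')$, the endomorphism
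$$\eps = t \otimes 1 - 1 \otimes t'$$
of $X \otimes X'$ satisfies $\eps^p = 0$, and $X \otimes_K X' = \Coker(\eps)$. We put
$$B(X, X') = B(X \otimes X', \eps).$$

\begin{theorem}\label{obs}
Suppose that $B(X,X') \neq 0$ for some $X, X' \in \ccc_K$. Let $\ttt$ be a tensor category over an extension $L$ of $k$.
\begin{enumerate}
\item If $a$ is a $p$-th power in $L$, there is no tensor functor $\ccc \lra \ttt$.
\item For any $L$, there is no $k$-bilinear monoidal functor $\ccc \times \ccc \lra \ttt$ that is exact in each variable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z = B(X,X')$, and let $t_Z$ be the endomorphism of $Z$ induced by $t \otimes 1$. We have $t_Z^p = a$.

(1) Let $\Phi$ be such a functor, and take $\lambda \in L$ with $\lambda^p = a$. Then $n = \Phi(t) - \lambda$ is nilpotent, and with $n' = \Phi(t') - \lambda$ we have $\Phi(\eps) = n \otimes 1 - 1 \otimes n'$. Proposition \ref{nilp} gives $\Phi(t_Z) = \lambda$. Hence $t_Z \otimes 1$ and $1 \otimes t_Z$ have the same image under $\Phi$. As $\Phi$ is faithful, they are equal. By Lemma \ref{scalar}, $t_Z$ is an element of $k$, which contradicts $t_Z^p = a$.

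(2) Let $\Phi$ be such a functor. Then $\Phi_1 = \Phi(-, \one)$ and $\Phi_2 = \Phi(\one, -)$ are tensor functors, and $\Phi(Y_1, Y_2) \cong \Phi_1(Y_1) \otimes \Phi_2(Y_2)$ naturally. The endomorphism $n = \Phi(t,1) - \Phi(1,t)$ of $\Phi(X,X)$ satisfies $n^p = 0$. Define $n'$ on $\Phi(X',X')$ in the same way. Under the isomorphism
$$\Phi(X,X) \otimes \Phi(X',X') \cong \Phi(X \otimes X', X \otimes X'),$$
the map $d = n \otimes 1 - 1 \otimes n'$ becomes $\Phi(\eps, 1) - \Phi(1, \eps)$. We thus have maps
$$\Phi(\Kern\, \eps, \Kern\, \eps) \lra \Kern(d) \lra \Coker(d) \lra \Phi(\Coker\, \eps, \Coker\, \eps)$$
commuting with $n \otimes 1$. By exactness, the image of their composition is $\Phi(Z,Z)$. By Proposition \ref{nilp}, $n \otimes 1$ acts on this image as zero; that is, $\Phi_1(t_Z) \otimes 1 = 1 \otimes \Phi_2(t_Z)$. Lemma \ref{scalar}, applied in $\ttt$, shows that $\Phi_1(t_Z)$ is an element of $L$. Its $p$-th power is $a$, so $\Phi_1$ contradicts (1).
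\end{proof}

The following converse is not needed for the examples, but it shows that nothing else can go wrong.

\begin{proposition}\label{converse}
The category $\ccc_K$ is rigid if and only if $B(X,X') = 0$ for all $X, X' \in \ccc_K$.
\end{proposition}

\begin{proof}
Necessity follows from Theorem \ref{obs}(1). Suppose that all $B(X,X')$ vanish, and put $Y = X \otimes X'$. We argue with elements, as we may in an abelian category.

We first show that $\Kern(\eps) \subseteq \Img(\eps^j)$ for $j < p$, by induction on $j$. Let $x \in \Kern(\eps)$, and write $x = \eps^{j-1}y$. The object $X'[n]/(n^j)$ with the endomorphism $t' + n$ belongs to $\ccc_K$, so $B(Y[n]/(n^j), \eps - n) = 0$. The element $\sum_{r<j} \eps^{j-1-r}y\, n^r$ is killed by $\eps - n$, and therefore lies in the image of $\eps - n$. The map $Y[n]/(n^j) \lra Y/\eps^jY$ given by $n \longmapsto \eps$ kills this image and sends our element to $jx$. Hence $x \in \Img(\eps^j)$.

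Thus $\Kern(\eps) = \Img(\eps^{p-1})$, and induction on $r$ gives $\Kern(\eps^r) = \Img(\eps^{p-r})$. In particular $\eps^{p-1}$ induces a natural isomorphism $\Coker(\eps) \cong \Kern(\eps)$, so both are exact in $X$ and in $X'$.

Now the right adjoint $[X,-]$ of $- \otimes_K X$ sends $X'$ to the kernel of $\eps$ on $X' \otimes X^*$, so it is exact. The canonical map $X' \otimes_K [X, \one] \lra [X,X']$ is an isomorphism when $X'$ is induced from $\ccc$, since induced objects have duals. Every object has a presentation by induced ones, so the map is always an isomorphism. Hence $X$ has a dual on one side. The other side is symmetric.
\end{proof}

\section{Bimodules with connection}\label{secconn}

In this section we construct tensor categories from graphs whose edges are bimodules. We then write down two graphs and a bimodule between them, and prove that it has a connection. Graphs and bilinear forms were used in a related way by Etingof and Ostrik to describe module categories over quantum $SL(2)$ \cite{eograph}.

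\subsection{Matrices of bimodules}
Let $\ooo$ be a field or a discrete valuation ring. In this section, algebras are commutative and free of finite rank over $\ooo$, and bimodules are $\ooo$-central and finitely generated.

For algebras $R'$ and $R$, an \emph{$(R',R)$-matrix} is a family $M = (M_{ij})_{i,j \geq 0}$ of $R'$-$R$-bimodules with finitely many non-zero entries in each row and in each column. Morphisms are defined entry by entry. Matrices are multiplied by the rule
$$(M \otimes N)_{il} = \bigoplus_j M_{ij} \otimes_R N_{jl},$$
and the unit $\one$ is the diagonal matrix with entries $R$. If the entries of $M$ are projective right $R$-modules, then $(M^*)_{ji} = \Hom_R(M_{ij}, R)$ defines a dual of $M$, with
$$\coev: \one \lra M \otimes M^*, \qquad \ev: M^* \otimes M \lra \one.$$
The finiteness of rows makes $\coev$ well defined, and the finiteness of columns makes $M^*$ a matrix. Likewise, $M$ has a dual on the other side if its entries are projective left $R'$-modules.

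\subsection{Connections}
A \emph{graph} $\Gamma = (R,V)$ is an $(R,R)$-matrix $V$ with a self-duality, that is, with maps $\ev: V \otimes V \lra \one$ and $\coev: \one \lra V \otimes V$ satisfying the two zigzag identities. Let $\Gamma' = (R',V')$ be a second graph and $M$ an $(R',R)$-matrix. The \emph{mate} of a morphism $\sigma: V' \otimes M \lra M \otimes V$ is the composition
$$\sigma^\sharp: M \otimes V \xrightarrow{\coev} V' \otimes V' \otimes M \otimes V \xrightarrow{1 \otimes \sigma \otimes 1} V' \otimes M \otimes V \otimes V \xrightarrow{\ev} V' \otimes M.$$
By the zigzag identities, $\sigma \longmapsto \sigma^\sharp$ is bijective.

\begin{definition}
A \emph{connection} on $M$ from $\Gamma'$ to $\Gamma$ is a sequence of isomorphisms $\sigma_m: V' \otimes M \lra M \otimes V$, $m \in \Z$, such that $\sigma_m^\sharp = \sigma_{m+1}^{-1}$ for all $m$. A morphism of matrices with connection is a morphism of matrices that commutes with all the $\sigma_m$.
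\end{definition}

The unit matrix has the constant connection given by the identity of $V$.

\begin{lemma}\label{duals}
A product of matrices with connection has a natural connection. If a matrix with connection has a dual as a matrix, on either side, then it has a dual on that side as a matrix with connection.
\end{lemma}

\begin{proof}
Let $\vvv$ be the monoidal category generated by objects $v_m$, $m \in \Z$, and morphisms $v_m \otimes v_{m+1} \lra \one$, $\one \lra v_{m+1} \otimes v_m$, subject to the zigzag identities. The graphs define monoidal functors $\rho$, $\rho'$ on $\vvv$ sending each $v_m$ to $V$ and $V'$ respectively. Any sequence $(\sigma_m)$ extends multiplicatively to a family of maps $\rho'(v) \otimes M \lra M \otimes \rho(v)$, $v \in \vvv$. This family is natural with respect to the evaluations if and only if $\sigma_m^\sharp \sigma_{m+1} = 1$ for all $m$. It is natural with respect to the coevaluations if and only if $\sigma_{m+1} \sigma_m^\sharp = 1$ for all $m$. So a connection is the same as a natural multiplicative family, and such a family is automatically invertible. The same holds for families in the opposite direction.

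Natural multiplicative families can be composed, which gives the first claim. For the second, transpose the family, or its inverse, through the duality of $M$. This gives a natural multiplicative family on the dual of $M$, compatible with the evaluation and coevaluation of $M$, and it is invertible by what we have just seen. This is the usual proof that the adjoint of a module functor over a rigid category is a module functor, see \cite{dss}.
\end{proof}

\subsection{The tensor category of a graph}
For a graph $\Gamma = (R,V)$, let $\ccc(\Gamma)$ be the monoidal category of $(R,R)$-matrices with a connection from $\Gamma$ to $\Gamma$.

\begin{proposition}\label{graphcat}
Suppose that $\ooo = k$ and $R$ are fields, and that $V_{ij} \neq 0$ whenever $|i-j| = 1$. Then $\ccc(\Gamma)$ is a locally finite abelian rigid monoidal category, and the functor that forgets the connection is exact. We have
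$$\End(\one) = \Big\{ (f_j) \in \prod_{j \geq 0} R \;\Big|\; f_i v = v f_j \text{ for all } i, j \text{ and all } v \in V_{ij} \Big\}.$$
\end{proposition}

\begin{proof}
Since $R$ is a field, the product of matrices is exact and every matrix has both duals. Connections therefore pass to kernels and cokernels, and rigidity follows from Lemma \ref{duals}. The formula for $\End(\one)$ is the definition of a morphism.

Suppose that row $i$ of $Y \in \ccc(\Gamma)$ is zero. Then so is row $i$ of $Y \otimes V \cong V \otimes Y$, and hence so are the rows of $Y$ adjacent to row $i$. It follows that $Y = 0$. Thus the exact functor $Y \longmapsto \bigoplus_j Y_{0j}$ to finite dimensional $k$-vector spaces is faithful, which gives local finiteness.
\end{proof}

\subsection{The shift bimodule}\label{parshift}
For the rest of this section, $\ooo$ is a discrete valuation ring with uniformizer $\varpi$ and residue characteristic $p > 0$. Fix $a \in \varpi\ooo$, and put
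$$R = \ooo[t]/(t^p - a), \qquad W = \ooo[z]/(z^p), \qquad F = R \otimes_\ooo R.$$
We write elements of tensor products of copies of $R$ and $W$ as polynomials, with one variable for each factor and of degree less than $p$ in each variable. We denote by $\int f\, dy$ the coefficient of $y^{p-1}$ in $f$, and we put $\delta(y,y') = \sum_{r=0}^{p-1} y^r y'^{\,p-1-r}$. In both $R$ and $W$, the monomials $y^r$ and $y^{p-1-r}$ are dual bases for the pairing $\int fg\, dy$. Hence
$$\int \delta(y,y') f(y)\, dy = f(y'), \qquad f(y)\delta(y,y') = f(y')\delta(y,y').$$

We use three self-dual $R$-bimodules. The first is $R$. The second is $W \otimes_\ooo R$, with the duality induced by the pairing $\int fg\, dz$ and the element $\delta(z,z')$. The third is the free bimodule $F$. Here $F \otimes_R F$ consists of polynomials $f(y,y',y'')$, and we put
$$\ev(f) = \int f(y,y',y)\, dy', \qquad \coev(1) = \delta(y,y'').$$
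The zigzag identities follow from the two formulae for $\delta$. Now let
$$E_0 = F, \qquad E_i = R \ \ (i \text{ odd}), \qquad E_i = W \otimes_\ooo R \ \ (i > 0 \text{ even}).$$
Define graphs $\Gamma = (R,V)$ and $\Gamma' = (R,V')$ and an $(R,R)$-matrix $M$ by
\begin{equation}\label{data}
\begin{gathered}
V_{i,i+1} = V_{i+1,i} = E_i, \qquad V'_{i,i+1} = V'_{i+1,i} = E_{i+1},\\
M_{i,i+1} = R, \qquad M_{i+1,i} = F
\end{gathered}
\end{equation}
for $i \geq 0$, all other entries being zero. The self-dualities of $V$ and $V'$ are the sums of those of the $E_i$. Thus $\Gamma'$ is $\Gamma$ with its first vertex removed. Note that the left and right actions of $R$ agree on every entry of $V'$, but not on $V_{01}$.

The non-zero entries of the two products are as follows.
$$\begin{array}{l|c|c}
\text{position} & V' \otimes M & M \otimes V \\ \hline
(i,i+2),\ i \geq 0 & E_{i+1} & E_{i+1} \\
(i+2,i),\ i \geq 0 & E_{i+2} \otimes_R F & F \otimes_R E_i \\
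(i,i),\ i \geq 1 & E_i \oplus (E_{i+1} \otimes_R F) & E_i \oplus (F \otimes_R E_{i-1}) \\
(0,0) & F & F
\end{array}$$
We identify the two columns. For $i \geq 1$ there is an obvious isomorphism $E_{i+2} \otimes_R F \cong F \otimes_R E_i$. It remains to identify $W \otimes_\ooo F$ with $F \otimes_R E_0$, in positions $(1,1)$ and $(2,0)$. Let $x$ be the left variable, and let $y_0$, $y_1$ be the variables at the ends $0$ and $1$ of the edge $E_0$. Elements of $F \otimes_R E_0$ are then polynomials in $(x,y_0,y_1)$ in position $(1,1)$, and in $(x,y_1,y_0)$ in position $(2,0)$. In both positions we use the bimodule map determined by
\begin{equation}\label{subst}
z^r \otimes 1 \otimes 1 \longmapsto (y_0 - y_1)^r, \qquad 0 \leq r < p.
\end{equation}
It is an isomorphism, because these powers form a basis of $R \otimes_\ooo R$ over either factor.

A morphism $\sigma: V' \otimes M \lra M \otimes V$ is a family of \emph{blocks}
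$$V'_{ii'} \otimes_R M_{i'j} \lra M_{ij'} \otimes_R V_{j'j}.$$
The mate of this block is a map $M_{i'j} \otimes_R V_{jj'} \lra V'_{i'i} \otimes_R M_{ij'}$. Taking mates is an $\ooo$-linear bijection on blocks, and the blocks of $\sigma^\sharp$ are the mates of the blocks of $\sigma$. We call a block \emph{straight} if $M_{i'j}$ and $M_{ij'}$ lie on the same side of the diagonal of $M$. Under our identifications, the straight blocks are endomorphisms. They are the entries in positions $(i,i+2)$ and $(i+2,i)$, and the two diagonal blocks in each position $(i,i)$ with $i \geq 1$.

\begin{lemma}\label{straight}
The mate of a straight block equal to the identity is congruent to the identity modulo $\varpi$.
\end{lemma}

\begin{proof}
For the blocks that do not involve $E_0$, this is a zigzag identity for $R$ or for $W$. There remain the two blocks \eqref{subst}. Modulo $\varpi$ we have $a = 0$ and $(y_0 - y_1)^p = 0$, so \eqref{subst} is the substitution $z = y_0 - y_1$. Moreover $\delta(y,y') = (y-y')^{p-1} = (y'-y)^{p-1}$, and $\int (y - v)^{p-1} g(y)\, dy = g(v)$ for every polynomial $v$ in the other variables with $v^p = 0$.

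The mate of the block in position $(1,1)$ lies in position $(2,0)$. It multiplies by $\delta(z,z')$, substitutes $z' = y_0 - y_1$, and applies the evaluation of $F$. So it sends $g(x,y_1,y_0)$ to
$$\int (z - y_0 + y_1)^{p-1} g(x,y_1,y_0)\, dy_1 = g(x, y_0 - z, y_0).$$
Similarly, the mate of the block in position $(2,0)$ lies in position $(1,1)$, and sends $g(x,y_0,y_1)$ to
$$\int (z - y_0 + y_1)^{p-1} g(x,y_0,y_1)\, dy_0 = g(x, y_1 + z, y_1).$$
In both cases we obtain the inverse of the substitution $z = y_0 - y_1$.
\end{proof}

\subsection{Existence of a connection}
Put $L_i = E_i$ and $N_i = E_{i+1} \otimes_R F$. For $i \geq 1$ the entry in position $(i,i)$ is $L_i \oplus N_i$. In position $(0,0)$, the entry of $V' \otimes M$ is $N_0 = F$ and the entry of $M \otimes V$ is $L_0 = F$. The blocks of $\sigma$ that are not straight are therefore maps
$$u_i: L_i \lra N_i \quad (i \geq 1), \qquad w_i: N_i \lra L_i \quad (i \geq 0).$$
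Inspecting the indices, we see that
\begin{equation}\label{move}
u_{i+1}^\sharp: L_i \lra N_i, \qquad w_i^\sharp: N_{i+1} \lra L_{i+1} \qquad (i \geq 0).
\end{equation}
Thus taking mates moves the blocks $u$ one step towards the vertex $0$, and the blocks $w$ one step away from it.

\begin{theorem}\label{conn}
After extension of scalars to any field containing $\ooo$, the matrix $M$ has a connection from $\Gamma'$ to $\Gamma$.
\end{theorem}

\begin{proof}
It suffices to work over the fraction field of $\ooo$. Since taking mates is bijective, there are unique blocks $\iota_i: L_i \lra N_i$ for $i \geq 1$ and $\pi_i: N_i \lra L_i$ for $i \geq 0$, defined over $\ooo$, such that
$$\iota_1^\sharp = 1_F, \qquad \iota_{i+1}^\sharp = -\iota_i, \qquad \pi_0 = 1_F, \qquad \pi_i^\sharp = -\pi_{i+1}.$$
For a block $f$ defined over $\ooo$ and $e \in \Z$, we write $g \sim \varpi^e f$ to mean that $\varpi^{-e}g$ is defined over $\ooo$ and is congruent to $f$ modulo $\varpi$.

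For $m \in \Z$, let $S_m$ be the set of morphisms $V' \otimes M \lra M \otimes V$ whose straight blocks are $\sim 1$, and whose other blocks satisfy
$$u_i \sim \varpi^{i+m} \iota_i \quad (i \geq 1), \qquad w_i \sim \varpi^{i-m} \pi_i \quad (i \geq 0).$$
Let $S'_m$ be the set of morphisms $M \otimes V \lra V' \otimes M$ whose straight blocks are $\sim 1$, whose entry in position $(0,0)$ is $\sim \varpi^m 1_F$, and whose blocks $u'_i: L_i \lra N_i$ and $w'_i: N_i \lra L_i$ satisfy
$$u'_i \sim \varpi^{i+m}(-\iota_i), \qquad w'_i \sim \varpi^{i-m}(-\pi_i) \qquad (i \geq 1).$$
These sets are visibly non-empty.

First, $\sigma \longmapsto \sigma^\sharp$ is a bijection $S_m \lra S'_{m+1}$. For the straight blocks this is Lemma \ref{straight}. For the others it follows from \eqref{move} and the definition of $\iota_i$ and $\pi_i$. Indeed, $u_{i+1}$ has exponent $(i+1) + m = i + (m+1)$, and $w_{i-1}$ has exponent $(i-1) - m = i - (m+1)$.

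Second, all elements of $S_m$ and $S'_m$ are invertible, and inversion exchanges the two sets. This is clear in the positions $(i,i+2)$, $(i+2,i)$ and $(0,0)$. In position $(i,i)$ with $i \geq 1$, conjugate by the automorphism $\mathrm{diag}(1, \varpi^m)$ of $L_i \oplus N_i$. An element of $S_m$ then takes the form
$$\begin{pmatrix} \alpha & \varpi^i w \\ \varpi^i u & \beta \end{pmatrix}, \qquad \alpha \sim 1, \quad \beta \sim 1, \quad u \sim \iota_i, \quad w \sim \pi_i.$$
Since $i \geq 1$, this matrix is congruent to the identity. So it is invertible over $\ooo$, and the diagonal blocks $\alpha'$, $\beta'$ of its inverse are $\sim 1$. The other two blocks of the inverse are $-\varpi^i \alpha^{-1} w \beta'$ and $-\varpi^i \beta^{-1} u \alpha'$. Undoing the conjugation, we obtain the conditions defining $S'_m$. The same computation applies starting from $S'_m$.

It follows that $\sigma \longmapsto (\sigma^\sharp)^{-1}$ is a bijection $S_m \lra S_{m+1}$ for every $m \in \Z$. Choose $\sigma_0 \in S_0$, and apply these bijections and their inverses to obtain all the $\sigma_m$.
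\end{proof}

\section{Failure of rigidity and exactness}\label{secmain}

In this section we apply Theorem \ref{conn} twice, first with $R$ an inseparable field extension and then with $R$ a truncated polynomial algebra. We keep the notations of \S \ref{parshift} after extending scalars to a field $k$. Both arguments rest on the fact that row $0$ of $M$ has a single non-zero entry, namely $R$, so that
\begin{equation}\label{corner}
(M \otimes M^*)_{00} = R.
\end{equation}

\subsection{Products and extension of scalars}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p$, and let $a \in k$ not be a $p$-th power. There is a tensor category $\ccc$ over $k$ with the following properties.
\begin{enumerate}
\item If $L$ is an extension of $k$ in which $a$ is a $p$-th power, there is no tensor functor from $\ccc$ to a tensor category over $L$. In particular, $\ccc_L$ is not rigid.
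\item There is no $k$-bilinear monoidal functor, exact in each variable, from $\ccc \times \ccc$ to a tensor category over an extension of $k$. In particular, $\ccc \boxtimes \ccc$ is not rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Finite fields are perfect, so $a$ is transcendental over $\FF_p$. Apply \S \ref{parshift} with $\ooo = \FF_p[a]_{(a)} \subseteq k$ and $\varpi = a$. After extension of scalars to $k$, the algebra $R$ is the field $K$ of \S \ref{parobs}. Put $\ccc = \ccc(\Gamma)$.

Let $(f_j)$ be an endomorphism of the unit, as in Proposition \ref{graphcat}. The edge $E_0 = K \otimes_k K$ imposes the condition $f_0 \otimes 1 = 1 \otimes f_1$, so that $f_0 = f_1 \in k$. The other edges impose $f_j = f_{j+1}$. Hence $\End(\one) = k$, and $\ccc$ is a tensor category over $k$.

For $\Gamma'$, on the other hand, the constant sequence $\lambda = (t,t,\dots)$ is an endomorphism of the unit. By Theorem \ref{conn} and Lemma \ref{duals}, $M$ has a connection from $\Gamma'$ to $\Gamma$, and $M^*$ has one from $\Gamma$ to $\Gamma'$. Therefore
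$$X = M^* \otimes M, \qquad t_X = 1_{M^*} \otimes \lambda \otimes 1_M$$
is an object of $\ccc$ with an endomorphism satisfying $t_X^p = a$.

We compute $B(X,X)$ after forgetting the connections, which is an exact operation. On
$$X \otimes X = M^* \otimes (M \otimes M^*) \otimes M,$$
the map $\eps$ is induced by the difference of the left and right actions of $t$ on the entries of $M \otimes M^*$. By \eqref{corner}, the entry $(X \otimes X)_{11}$ has the $\eps$-stable direct summand
$$(M^*)_{10} \otimes_K (M \otimes M^*)_{00} \otimes_K M_{01} \cong K,$$
with an $\eps$-stable complement, and $\eps$ vanishes on this summand. Thus $B(X,X) \neq 0$. It remains to apply Theorem \ref{obs}, in particular to the functors \eqref{canon}.
\end{proof}

\begin{corollary}\label{perfect}
For a field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is perfect;
\item the Deligne product of any two tensor categories over $k$ is a tensor category;
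\item every tensor category over $k$ has a tensor functor to a tensor category over $\bar{k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, each of (2) and (3) implies (1). That (1) implies (2) is Deligne's theorem \cite[5.17]{deligne}. If $k$ is perfect, every object of $\ccc_{\bar{k}}$ comes from $\ccc_L$ for a finite separable extension $L$. There it is a direct summand of an object induced from $\ccc$. So $\ccc_{\bar{k}}$ is rigid, which gives (3).
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} applies equally to the tensor subcategory generated by $X$. The rows of $X$ have bounded total dimension. By the proof of Proposition \ref{graphcat}, the length of $X^{\otimes n}$ therefore grows at most exponentially. So the example can be taken to be generated by one object of moderate growth.

It cannot be taken to be braided. A braiding makes $\otimes: \ccc \times \ccc \lra \ccc$ monoidal, so that all the objects $B(X,X')$ vanish by Theorem \ref{obs}(2), and $\ccc_K$ is rigid by Proposition \ref{converse}.
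\end{remark}

\subsection{Simple algebras}
An algebra $A \neq 0$ in a tensor category is \emph{simple} if its only two-sided ideals in that category are $0$ and $A$. We call $A$ \emph{exact} if the tensor product $\otimes_A$ of right and left modules is exact in each variable. In a finite tensor category this is equivalent to the exactness of the module category of $A$ \cite[\S 7.9]{egno}, and there every simple algebra is exact \cite{cst}.

\begin{theorem}\label{simple}
Let $k$ be a field that is not algebraic over a finite field. There is a tensor category over $k$ containing a simple algebra that is not exact.
\end{theorem}

\begin{proof}
The field $k$ contains a discrete valuation ring $\ooo$ of positive residue characteristic $p$. Take $\Z_{(2)}$ in characteristic zero, and otherwise $\FF_p[\varpi]_{(\varpi)}$ for a transcendental element $\varpi$. Apply \S \ref{parshift} with $a = 0$, so that $R = k[t]/(t^p)$ after extension of scalars.

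We have $V' = U \otimes_k R$ for a graph $\Delta = (k,U)$ whose edges are alternately $k$ and $W$. By Proposition \ref{graphcat}, $\ddd = \ccc(\Delta)$ is a tensor category over $k$. Let $H$ be the diagonal $(k,R)$-matrix with entries $R$. The identification $U \otimes H = H \otimes V'$ gives a constant connection on $H$ from $\Delta$ to $\Gamma'$. Thus $G = H \otimes M$ has a connection from $\Delta$ to $\Gamma$. Its entries are free right $R$-modules, so it has a dual $G^*$ with connection, and
$$A = G \otimes G^*$$
is an algebra in $\ddd$.

Let us show that $A$ is simple. Each column sum $G_j = \bigoplus_i G_{ij}$ is a non-zero free $R$-module of finite rank, and the sum of all the entries of $A$ is the algebra $\bigoplus_j \End_R(G_j)$. Hence an ideal $J$ of $A$ has the form $G \otimes \AAA \otimes G^*$, where $\AAA$ is a diagonal matrix of ideals $\AAA_j \subseteq R$. Each isomorphism in the connection of $A$ is a composition
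$$U \otimes G \otimes G^* \lra G \otimes V \otimes G^* \lra G \otimes G^* \otimes U.$$
The first map carries $U \otimes J$ onto $G \otimes V\AAA \otimes G^*$, and the second carries $G \otimes \AAA V \otimes G^*$ onto $J \otimes U$. If $J$ is a subobject in $\ddd$, these two submatrices of $G \otimes V \otimes G^*$ coincide. As the $G_j$ are non-zero and free, we obtain $\AAA_i V_{ij} = V_{ij} \AAA_j$ for all $i$, $j$. For the edge $E_0$ this says that $\AAA_0 \otimes_k R = R \otimes_k \AAA_1$, so $\AAA_0$ and $\AAA_1$ are both $0$ or both $R$. For the other edges it says that $\AAA_j = \AAA_{j+1}$. Thus $J = 0$ or $J = A$.

Finally, multiplication by $t$ on $H$ commutes with the connection, and induces an endomorphism $\theta$ of $G$. The sequence
\begin{equation}\label{periodic}
A \xrightarrow{\theta^{p-1} \otimes 1} A \xrightarrow{\theta \otimes 1} A
\end{equation}
of right $A$-modules in $\ddd$ is exact. Indeed, it is obtained from the exact sequence $H \lra H \lra H$, with maps $t^{p-1}$ and $t$, by tensoring with $M \otimes G^*$, whose entries are free left $R$-modules. Let $Q$ be the cokernel of the endomorphism $1 \otimes \theta^*$ of the left $A$-module $A$. Applying $- \otimes_A Q$ to \eqref{periodic} gives a sequence $Q \lra Q \lra Q$. By \eqref{corner} we have $A_{00} = R$, and both $\theta \otimes 1$ and $1 \otimes \theta^*$ act on this entry as multiplication by $t$. So in position $(0,0)$ the new sequence is $k \lra k \lra k$ with zero maps. It is not exact, and hence neither is $- \otimes_A Q$.
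\end{proof}

\section{Discussion}

We close with some informal comments, on which nothing above depends.

The graph has to be infinite for our method to work. The part of $M$ above the diagonal identifies $\Gamma'$ with what is left of $\Gamma$ when the free edge is discarded. On a finite graph one would compare dimensions, or Perron--Frobenius eigenvalues, and conclude that nothing can be discarded. Counting of this kind appears in the theory of simple transitive $2$-representations \cite{kmmz}, which is close in spirit to the theorem of \cite{cst}. On a ray the missing dimension is supplied from infinity, by the free bimodules below the diagonal of $M$.

The same picture explains the proof of Theorem \ref{conn}. A single isomorphism $V' \otimes M \cong M \otimes V$ is easy to find. But for the objects built from $M$ to have all their iterated duals, infinitely many further maps must be invertible. Passing from one to the next moves the blocks $u_i$ towards the end of the ray, where they are inverted and sent back as blocks $w_i$. The powers of $\varpi$ ensure that an incoming and an outgoing block interact only modulo $\varpi$ times an integral map. They play the role of the inverse quantum integers in the Temperley--Lieb connection on the graph $A_\infty$.

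Several questions remain. We do not know whether the category in Theorem \ref{main} can be chosen pivotal, or with enough projectives. Our proof of Theorem \ref{simple} needs a valuation, and so does not cover subfields of $\bar{\FF}_p$. It also gives no information on simple algebras in symmetric or in semisimple tensor categories with infinitely many simple objects.

\begin{thebibliography}{99}

\bibitem{beo} D. Benson, P. Etingof and V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023).

\bibitem{ceop} K. Coulembier, P. Etingof, V. Ostrik and B. Pauwels, \emph{Monoidal abelian envelopes with a quotient property}, J. Reine Angew. Math. \textbf{794} (2023).

\bibitem{cst} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, \emph{Simple algebras and exact module categories}, preprint, 2025.

\bibitem{deligne} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol. II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

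\bibitem{dm} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem{dss} C. L. Douglas, C. Schommer-Pries and N. Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019), 167--179.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{eograph} P. Etingof and V. Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. \textbf{11} (2004), 103--114.

\bibitem{eofrob} P. Etingof and V. Ostrik, \emph{On the Frobenius functor for symmetric tensor categories in fusion categories}, J. Reine Angew. Math. \textbf{773} (2021), 165--198.

\bibitem{kl} D. Kaledin and W. Lowen, \emph{Cohomology of exact categories and (non-)additive sheaves}, Adv. Math. \textbf{272} (2015), 652--698. Section numbers refer to the 2011 arXiv version.

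\bibitem{kmmz} T. Kildetoft, M. Mackaay, V. Mazorchuk and J. Zimmermann, \emph{Simple transitive $2$-representations of small quotients of Soergel bimodules}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{lf} I. L\'opez Franco, \emph{Tensor products of finitely cocomplete and abelian categories}, J. Algebra \textbf{396} (2013), 207--219.

\bibitem{lrs} W. Lowen, J. Ramos Gonz\'alez and B. Shoikhet, \emph{On the tensor product of linear sites and Grothendieck categories}, Int. Math. Res. Not. (2018), no. 21, 6698--6736.

\bibitem{ocneanu} A. Ocneanu, \emph{Quantized groups, string algebras and Galois theory for algebras}, Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. \textbf{136}, Cambridge Univ. Press, 1988, 119--172.

\end{thebibliography}

\end{document}
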